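\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Sharp bounds for the smallest singular value of Fourier matrices with clumped nodes}
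\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest singular value of a Fourier matrix with $m$ rows whose nodes form clumps of at most $\lambda$ points, separated by $\beta/m$. For every $\beta>\lambda$, which is the optimal threshold, we show that in the worst case the interaction between the clumps costs a factor $\prod_{k<\lambda}(1-k^2/\beta^2)^{1/2}$. This holds up to an absolute constant and a fixed power of $1-\lambda/\beta$, for any number and any shapes of the clumps. In particular, the clumps decouple when $\beta$ reaches the order $\lambda^{3/2}$, and not before. We then drop the clump structure and assume only a minimum separation and a bound on the number of nodes in each short arc. In this larger class, periodically repeated equispaced clumps are the worst case up to polynomial factors, and we compute the exponential rate for all values of the parameters. As a special case we obtain the exact exponential rate of ill-conditioning of rectangular contiguous submatrices of the discrete Fourier transform, and of the min-max error of super-resolution on a grid.
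\end{abstract}

{\bf Keywords:} Super-resolution, Vandermonde matrix, minimum singular value, min-max error, Hankel operator, logarithmic potential, star function

{\bf 2020 Math subject classification:} 15A18, 31A15, 42A15, 94A12

\section{Introduction}

\subsection{Background}

Let $\Omega=\{\omega_j\}_{j=1}^S$ be a subset of $\T=\R/\Z$, and write $\ee(t)=e^{2\pi it}$. The first $m=M+1$ Fourier coefficients of a measure with amplitudes $x\in\mathbb C^S$ on $\Omega$ form the vector $\Phi x$, where
\[
\Phi=\Phi_m(\Omega):=\big[\ee(-k\omega_j)\big]_{0\le k<m,\ 1\le j\le S}.
\]
How much noise can be tolerated in recovering the measure is governed by $\smin(\Phi)=\min_{\|x\|_2=1}\|\Phi x\|_2$. Let $\Delta$ be the least distance on $\T$ between two points of $\Omega$. For $\Delta>1/m$ one has $\smin^2(\Phi)\ge m-1/\Delta$ \cite{AB,Moitra}. Super-resolution concerns the range $\Delta=\alpha/m$ with $\alpha\le1$, and $1/\alpha$ is called the super-resolution factor.

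Li and Liao \cite{LL} considered sets made of clumps, each having at most $\lambda$ points and diameter less than $1/M$, at mutual distances at least $\beta/m$. Their main theorem bounds $\smin(\Phi)$ below by a multiple of $\sqrt m\,\alpha^{\lambda-1}$, provided that $m\gtrsim S^2$ and $\beta\gtrsim S^{1/2}\lambda^{5/2}\alpha^{-1/2}$. These hypotheses were relaxed in \cite{KN,BG,Li}. Most recently, Chen, Lin and Zhang \cite{CLZ} proved $\smin(\Phi)\ge\sqrt m\,(c\alpha)^{\lambda-1}$, with an unspecified $c>0$, under conditions that for clumps of equal size read $m\ge4S$ and $\beta\ge2\lambda+2$.

These results leave a factor exponential in $\lambda$ undetermined, and they do not reach the critical separation. We address two questions. {\it (1) How close can the clumps be, and what exactly does their interaction cost? (2) Which configuration is the worst, and how bad is it?}

\subsection{Contributions}

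Throughout, $c$, $C$ and the constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are positive and absolute. For $\beta>\lambda$, $0<\alpha\le1$ and $0<r<1$, put
\[
\delta:=1-\frac\lambda\beta,\qquad
\Pi(\lambda,\beta):=\prod_{k=1}^{\lambda-1}\Big(1-\frac{k^2}{\beta^2}\Big)^{1/2},\qquad
Q(\alpha,r):=\exp\Big(\frac12\int_{-1}^1\log\tan\frac{\pi\alpha(1+rt)}4\,dt\Big).
\]

\begin{enumerate}[(1)]
\item In the clumps model of \cite{LL}, with clumps $\Lambda_a$ and any $\beta>\lambda$, Theorem \ref{thm:clump} gives
\[
c\,\delta^C\,\Pi(\lambda,\beta)\,\min_a\smin(\Phi_m(\Lambda_a))\le\smin(\Phi_m(\Omega))\le\min_a\smin(\Phi_m(\Lambda_a)),
\]
and evaluates the right side up to an absolute constant. The factor $\Pi(\lambda,\beta)$ is attained. For minimum separation $\alpha/m$, the worst value is
\[
\sqrt m\;\lambda^{1/4}\,(\pi\alpha/4)^{\lambda-1}\,\Pi(\lambda,\beta),
\]
up to an absolute constant and a fixed power of $\delta$.

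\item Suppose only that $\Delta\ge\alpha/m$ and that no half-open arc of length $\beta/m$ contains more than $\lambda$ nodes. For all $\alpha\le1$ and $\lambda<\beta\le m$, Theorem \ref{thm:sparse} gives
\[
\smin(\Phi)\ge\frac{\sqrt{\delta m}}{10\lambda\alpha}\,Q(\alpha,\lambda/\beta)^\lambda .
\]
Periodic sets attain this up to a factor $110\lambda^3\delta^{-5/2}$. Theorem \ref{thm:local} gives the optimal threshold when each gap is compared only with the two clumps next to it.

\item Li and Liao conjectured that consecutive points are the worst $S$-element subset of a grid. Corollary \ref{cor:grid} proves this up to a factor polynomial in $S$, for every grid. It also determines the exponential rate of the min-max error.
\end{enumerate}

\subsection{Outline}

Section \ref{sec:sv} states the bounds, explains the method and reviews related work. Sections \ref{sec:minmax} and \ref{sec:music} apply the bounds to the min-max error and to MUSIC. Theorems are proved in Appendix \ref{app:thm}, propositions in Appendix \ref{app:prop}, and lemmas in Appendix \ref{app:lem}.

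\section{Minimum singular value of Vandermonde matrices}\label{sec:sv}

\subsection{Lower bounds under a clumps model}

\begin{assumption}[Clumps model]\label{ass:clump}
Let $\lambda$ be a positive integer and $\lambda<\beta\le m$. The set $\Omega$ is a disjoint union of clumps $\Lambda_1,\dots,\Lambda_A$. Each $\Lambda_a$ has $\lambda_a\le\lambda$ points and lies in an open arc of length $1/M$, and $\dist(\Lambda_a,\Lambda_b)\ge\beta/m$ for $a\ne b$.
\end{assumption}

\begin{definition}[Complexity]
Following \cite{LL}, the complexity of a clump $\Lambda$ at $\omega_j\in\Lambda$ is
$\rho_j:=\prod_{\omega_k\in\Lambda\setminus\{\omega_j\}}(\pi m|\omega_j-\omega_k|_\T)^{-1}$.
If $\Lambda$ has $n$ points, we set
\[
s(\Lambda):=\sqrt{\frac mn}\,\Big(\frac e{2n}\Big)^{n-1}\Big(\sum_{\omega_j\in\Lambda}\rho_j^2\Big)^{-1/2}.
\]
\end{definition}

\begin{theorem}\label{thm:clump}
Under Assumption \ref{ass:clump},
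\[
c\,\delta^C\,\Pi(\lambda,\beta)\min_a s(\Lambda_a)\le\smin(\Phi_m(\Omega))\le\min_a\smin(\Phi_m(\Lambda_a))\le C\min_a s(\Lambda_a).
\]
\end{theorem}

\begin{corollary}\label{cor:clump}
Let Assumption \ref{ass:clump} hold.
\begin{enumerate}[(a)]
\item If $\beta\ge2\lambda^{3/2}$, then $\smin(\Phi_m(\Omega))\asymp\min_a\smin(\Phi_m(\Lambda_a))\asymp\min_as(\Lambda_a)$.
\item If $\Delta\ge\alpha/m$ with $\alpha\le1$, then $\smin(\Phi_m(\Omega))\gtrsim\delta^C\,\Pi(\lambda,\beta)\,\sqrt m\,\lambda^{1/4}(\pi\alpha/4)^{\lambda-1}$.
\end{enumerate}
\end{corollary}

\begin{remark}
Up to an absolute constant, $s(\Lambda_a)$ exceeds the contribution of $\Lambda_a$ to \cite[Theorem 2.3]{LL} by at least the factor $\sqrt{\lambda_a}\,(e/2)^{\lambda_a-1}$. Part (a) shows that nothing more can be gained, for any shape of the clumps.
\end{remark}

\subsection{Lower bounds under weaker geometric assumptions}

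The next model allows wide clumps, and also sets that do not split into clumps at all.

\begin{assumption}[Local sparsity]\label{ass:sparse}
Let $\lambda$ be a positive integer, $\lambda<\beta\le m$ and $0<\alpha\le1$. We have $\Delta\ge\alpha/m$, and every half-open arc of length $\beta/m$ contains at most $\lambda$ points of $\Omega$.
\end{assumption}

\begin{theorem}\label{thm:sparse}
Under Assumption \ref{ass:sparse},
\[
\smin(\Phi_m(\Omega))\ge\frac{\sqrt{\delta m}}{10\lambda\alpha}\,Q(\alpha,\lambda/\beta)^\lambda .
\]
\end{theorem}

As $r\to0$, $Q(\alpha,r)$ tends to $\tan(\pi\alpha/4)$. For small $\alpha$ it falls from about $\pi\alpha/4$ to about $\pi\alpha/(2e)$ as $r$ goes from $0$ to $1$.

If the sharp exponential rate is not required, small clumps may lie closer together than large ones.

\begin{theorem}\label{thm:local}
Let $0<\tau<1$, $0<\alpha\le1$ and $\Delta\ge\alpha/m$. Suppose that $\Omega$ is partitioned into $A\ge2$ sets $\Lambda_a$, of cardinalities $\lambda_a\le\lambda$ and of arbitrary diameters, with
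\[
\dist(\Lambda_a,\Lambda_b)\ge\frac{\lambda_a+\lambda_b}{2(1-\tau)m}\qquad(a\ne b).
\]
Then
\[
\smin(\Phi_m(\Omega))\ge(1-\tau)\sqrt{\frac{\tau m}{24\lambda^3}}\,\Big(\frac{(1-\tau)\alpha}{15}\Big)^{\lambda-1}.
\]
\end{theorem}

When the $\Lambda_a$ lie in disjoint arcs, it suffices to check the hypothesis for neighbors.

\subsection{Upper bounds for the minimum singular value}

\begin{proposition}\label{prop:upper}
Let $m=Ap$ with integers $A\ge1$ and $p>\lambda$, and let $\Omega=\Lambda+\{0,\frac1A,\dots,\frac{A-1}A\}$.
\begin{enumerate}[(a)]
\item If $\Lambda$ is any set of $\lambda$ points in an open arc of length $1/M$, then $\smin(\Phi_m(\Omega))\lesssim\Pi(\lambda,p)\,s(\Lambda)$.
\item If $\Lambda=\{0,\frac\alpha m,\dots,\frac{(\lambda-1)\alpha}m\}$ with $0<\alpha\le1$, then $\Omega$ satisfies Assumption \ref{ass:sparse} with $\beta=p$, and
\[
\smin(\Phi_m(\Omega))\le\frac{11\lambda^2\sqrt m}{\delta^2\alpha}\,Q(\alpha,\lambda/\beta)^\lambda .
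\]
\end{enumerate}
\end{proposition}

If $p>\lambda+2$, the set in (a) satisfies Assumption \ref{ass:clump} with $\beta=p-2$, and $\Pi(\lambda,p)\lesssim\delta^{-C}\Pi(\lambda,\beta)$ by \eqref{eq:PiI} and \eqref{eq:stab} below. Hence Theorem \ref{thm:clump} is sharp up to $c\delta^C$, and so is Corollary \ref{cor:clump}(b) in the range $(\lambda-1)\alpha<1$ considered in \cite{LL}. Since $\Pi(\lambda,p)\le\exp(-(\lambda-1)^3/(6p^2))$, Corollary \ref{cor:clump}(a) fails for $\beta=o(\lambda^{3/2})$. Finally, repeating a clump of $\lambda$ points with a period less than $\lambda/m$ gives $S>m$ and $\smin=0$, as noted in \cite{Li}. So neither the threshold $\lambda$ nor the local threshold $(\lambda_a+\lambda_b)/2$ can be reduced by a constant factor.

\begin{remark}
The constants in Theorem \ref{thm:clump} are not optimized, and the proof gives poor numerical values. We do not determine the best power of $\delta$ there, nor the best polynomial factor in Theorem \ref{thm:sparse}. The periodic set is not always an exact minimizer, since for $\alpha=1$ its columns are orthogonal.
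\end{remark}

\subsection{Proof strategy by potentials and symmetrization}

Let $\D$ be the operator that multiplies $\ee(\xi x)$ by $2|\xi|$, and let $\dirac_x$ denote a unit point mass. Then $\D(-\log|x|)=\dirac_0$ on $\R$, and $\D(-\log|1-\ee(\omega)|)=\dirac_0-1$ on $\T$.

The method of \cite{LL} constructs polynomials that vanish at prescribed nodes. If $P$ has degree $T$, all its zeros on the circle and $|P|\le1$, then $U=-\log|P|$ is nonnegative and $\D U+T$ counts the zeros. Our first tool allows the zeros outside $\Omega$ to be replaced by a density.

\begin{proposition}[Potential criterion]\label{prop:crit}
Let $0<\tau<1$ and $T=(1-\tau)m$. Suppose that $U\ge0$ on $\T$ and
\begin{equation}\label{eq:pot}
\D U=\sum_j\dirac_{\omega_j}+\mu-T\quad\text{for a function }\mu\text{ with }0\le\mu\le T.
\end{equation}
Put $B_j:=\lim_{\omega\to\omega_j}|\omega-\omega_j|e^{U(\omega)}$. Then, with $J$ ranging over the open arcs of length $1/m$,
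\[
\smin^2(\Phi_m(\Omega))\ge\frac{\tau}{48(1+\tau)m}\Big(\max_J\sum_{\omega_j\in J}B_j^2\Big)^{-1}.
\]
\end{proposition}

The constraints on $U$ are convex, so finding the best $U$ is an obstacle problem. Our second tool solves this problem in the worst case, once the nodes have been smeared into a bounded density.

\begin{proposition}[Periodic comparison]\label{prop:comp}
Let $0<\lambda<T<R$. Let $\nu\not\equiv0$ be an $L$-periodic function with $0\le\nu\le R$ and $\int_x^{x+1}\nu\le\lambda$ for all $x$. Then there are $L$-periodic functions $\mu$ and $U$, with $U$ continuous, such that
\[
\D U=\nu+\mu-T,\qquad0\le\mu\le T,\qquad0\le U\le-\lambda\log Q(T/R,\lambda/T).
\]
\end{proposition}

These two propositions give Theorem \ref{thm:sparse}. The first one loses a power of $\lambda$. To avoid this loss in Theorem \ref{thm:clump}, we add up compactly supported potentials, one for each clump, and turn the resulting density $\mu$ back into the zeros of a polynomial.

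Several ingredients are adapted from other settings. The use of Hankel operators for systems of exponentials comes from \cite{HNP}, and our bound for the Hankel norm is the Sylvester equation argument of Davis and Kahan \cite{DK}. Obstacle problems appear in Koosis's treatment of multipliers \cite{Koosis}. Proposition \ref{prop:comp} uses Baernstein's star function \cite{Baer} restricted to sets of bounded diameter, an idea from Fryntov's work on relatively dense sets \cite{Fry}. The potential of one multiple zero on the circle goes back to \cite{LSV}, and discretization at barycenters to \cite{Totik}. The final localization step is in the manner of \cite{OU}.

\subsection{Related work on the conditioning of Vandermonde matrices}

Kunis and Nagel \cite{KN} replaced the sum over clumps in \cite{LL} by a maximum, with a separation that still grows as $\alpha\to0$. Batenkov and Goldman \cite{BG} removed that growth but needed $\beta\ge C(\lambda)S$. They asked for conditions independent of $S$, and pointed out the gap between the known constants. Li \cite[Corollary 1]{Li} proved $\smin\gtrsim\sqrt{m/S}\,(\alpha/(12\sqrt2e))^{\lambda-1}$ for $\beta\ge3\lambda$ and $m\ge6S$, as a consequence of multiscale bounds under a local sparsity condition. Conditions of that kind originate with Donoho \cite{Donoho}.

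The closest result is \cite[Theorem 1.2]{CLZ}. It assumes $m\ge4S$, gaps larger than the diameters of the clumps, and gaps of at least $(\lambda_a+\lambda_{a+1}+2)/m$ between neighbors. The case $\tau=1/2$ of Theorem \ref{thm:local} contains it, and letting $\tau\to0$ halves the required gap again.

For continuous measurements, the density threshold corresponding to $\beta>\lambda$ is known from Ingham--Beurling theorems with a weakened gap condition \cite{BKL}. Those theorems do not identify the dependence of the constants on $\lambda$. For a single equispaced clump and $m\to\infty$, the relevant asymptotics are due to Slepian \cite{Slepian}.

\section{Min-max error and worst case analysis}\label{sec:minmax}

\subsection{Bounds for the grid model}

Let $\Theta(m,N,S)$ be the minimum of $\smin(\Phi_m(\Omega))$ over the $S$-element subsets of the grid $\{n/N\}_{n=0}^{N-1}$, and let $\Omega_*=\{n/N\}_{n=0}^{S-1}$. Define
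\[
\mathcal I(m,N,S):=\frac12\int_{m-S}^{m+S}\log\cot\frac{\pi t}{4N}\,dt .
\]
Theorem \ref{thm:sparse} and Proposition \ref{prop:upper}(b), with $\lambda=S$, $\beta=m$ and $\alpha=m/N$, give the following.

\begin{corollary}\label{cor:grid}
Let $1\le S<m\le N$ and $\delta=1-S/m$. Then
\[
\frac{\sqrt\delta}{10S}\,\frac N{\sqrt m}\,e^{-\mathcal I(m,N,S)}\le\Theta(m,N,S)\le\smin(\Phi_m(\Omega_*))\le\frac{11S^2}{\delta^2}\,\frac N{\sqrt m}\,e^{-\mathcal I(m,N,S)}.
\]
Since $\delta\ge1/(S+1)$, the two ends differ by a factor of at most $110(S+1)^{11/2}$.
\end{corollary}

Let $\mathcal E$ be the smallest worst-case $\ell^2$ error with which an $S$-sparse measure on the grid can be recovered from its first $m$ Fourier coefficients, under noise of $\ell^2$ norm at most $\eps$. By \cite[Proposition 3.4]{LL}, which follows \cite{DN}, $\mathcal E$ is within a factor $2$ of $\eps/\Theta(m,N,2S)$ when $2S<m\le N$. In this whole range, therefore,
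\[
\log\mathcal E=\log\frac{\eps\sqrt m}N+\mathcal I(m,N,2S)+O(\log2S),
\]
with an absolute implied constant.

\subsection{Related work on Fourier submatrices}

The lower bound for $\Theta$ in \cite[Theorem 3.5]{LL} requires $N\ge\pi MS$. Barnett \cite{Barnett} proved that the condition number of $\Phi_m(\Omega_*)$ grows at an exponential rate of at least $\frac\pi2S(1-m/N)$. Shah and Urschel \cite{SU} found the exact rate for square submatrices, together with the polynomial factor, and left the rectangular case open. Their rate equals $\mathcal I(m,N,m)$.

The exact equality $\Theta=\smin(\Phi_m(\Omega_*))$ conjectured in \cite{LL} is not settled here. It is a discrete analogue of the Donoho--Stark conjecture, for which see the recent proof in \cite{AS}.

\section{MUSIC and its super-resolution limit}\label{sec:music}

Let $M$ be even and $n=M/2+1$. Let $\mathcal H(\eta)$ be the $n\times n$ Hankel matrix of the noise, and $x_{\min}=\min_j|x_j|$. Denote by $\mathcal R$ and $\widehat{\mathcal R}$ the noise-space correlation functions of MUSIC without and with noise. For $S<n$, \cite[Proposition 4.2]{LL} states that $\|\widehat{\mathcal R}-\mathcal R\|_\infty\le2\|\mathcal H(\eta)\|_2/(x_{\min}\smin^2(\Phi_n(\Omega)))$ whenever the right side is less than $1$. Inserting Theorem \ref{thm:sparse} gives a guarantee that is independent of $S$ and holds down to the critical density.

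\begin{corollary}
If Assumption \ref{ass:sparse} holds with $n$ in place of $m$, then
\[
\|\widehat{\mathcal R}-\mathcal R\|_\infty\le\frac{200\lambda^2\alpha^2\,\|\mathcal H(\eta)\|_2}{\delta\,n\,x_{\min}\,Q(\alpha,\lambda/\beta)^{2\lambda}},
\]
provided that the right side is less than $1$.
\end{corollary}

\appendix

\section{Proof of theorems and corollaries}\label{app:thm}

In Appendices \ref{sec:pfclump} and \ref{sec:pfsparse} we use the variable $x=L\omega$, where $L:=m/\beta\ge1$, and regard $\Omega$ as an $L$-periodic set of points $x_j\in\R$. Equation \eqref{eq:pot} keeps its form under this change of variable, with $T=(1-\tau)\beta$.

We also use the following standard formulas. If $\Psi$ is bounded, and $C^{1,1}$ near $x$, then
\begin{equation}\label{eq:E}
E_\Psi(x):=-\pi^2\D\Psi(x)=\int_0^\infty\frac{\Psi(x+u)+\Psi(x-u)-2\Psi(x)}{u^2}\,du,\qquad\text{and}\qquad\D E_\Psi=\Psi''.
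\end{equation}

\subsection{Proof of Theorem \ref{thm:clump}}\label{sec:pfclump}

Let $I(r):=-r^{-1}\int_0^r\log(1-t^2)\,dt$. Comparing a sum with an integral gives
\begin{equation}\label{eq:PiI}
e^{-\lambda I(\lambda/\beta)}\le\Pi(\lambda,\beta)^2\le\delta^{-1}e^{-\lambda I(\lambda/\beta)}.
\end{equation}
Since $0\le I'(r)=2(\artanh r-r)/r^2\lesssim\log(2/(1-r))$, it follows that
\begin{equation}\label{eq:stab}
e^{-\lambda I(r)}\gtrsim(1-r)^C\,\Pi(\lambda,\beta)^2\qquad\text{if }r<1\text{ and }0\le r-\lambda/\beta\lesssim1/\beta .
\end{equation}

The first lemma describes the potential that we attach to a node.

\begin{lemma}\label{lem:V}
Let $0<r<1$, and define $g\in(0,\frac12)$ by $\sin\pi g=r$. Put
\[
V(x):=\pi\int_{|x|}^g(\csc^2\pi t-r^{-2})^{1/2}\,dt\quad(|x|<g),\qquad V(x):=0\quad(|x|\ge g),\qquad c_r:=\frac{e\pi}{2r}e^{-I(r)/2}.
\]
\begin{enumerate}[(a)]
\item $V(x)\ge\log(g/|x|)-1$, and $\frac12(1-|x|/g)_+^2\le V(x)\le\frac\pi2\log^+(g/|x|)$.
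\item $c_r\asymp1/g$, and $V(x)\le-\log(c_r|x|)+(c_rx)^2/2$.
\item $\D V=\dirac_0-\kappa$ on $\R$, where $\kappa$ is even, nonincreasing in $|x|$, and $\kappa(x)\asymp g/(g^2+x^2)$. Moreover, $x\kappa(x)$ is nonincreasing for $x\ge g$.
\item If $\Gamma\subset\R$ is $1$-separated and $y=\min(\dist(x,\Gamma),\frac12)$, then
$\sum_{\gamma\in\Gamma}\kappa(x-\gamma)\le r^{-1}\big(1-(1-g/y)_+\big)$.
\end{enumerate}
\end{lemma}

The second lemma provides Lagrange polynomials of essentially least norm.

\begin{lemma}\label{lem:lagr}
There is an absolute constant $C_0$ with the following property. If Assumption \ref{ass:clump} holds with $\beta\ge\lambda+2C_0+2$, then there are polynomials $f_j$ in $\ee(\omega)$, of degree at most $m-\lceil L\rceil$, such that $f_j(\omega_j)=1$, $f_j(\omega_k)=0$ for $k\ne j$, and
\[
\sum_{\omega_j\in\Lambda_a}\|f_j\|_{L^2(\T)}^2\lesssim\delta^{-C}\,\Pi(\lambda,\beta)^{-2}\,s(\Lambda_a)^{-2}\qquad\text{for every }a.
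\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:clump}]
Deleting columns does not decrease $\smin$, which gives the second inequality. The third is Proposition \ref{prop:upper}(a) with $A=1$. We prove the first in two cases.

\emph{Case 1: $\beta\ge\lambda+2C_0+2$.} Let $K(\omega)=\lceil L\rceil^{-1}\sum_{0\le k<\lceil L\rceil}\ee(k\omega)$, so that $|K(\omega)|\le\min(1,(2L|\omega|_\T)^{-1})$. Given a unit vector $v$, put $f=\sum_jv_jf_j\,K(\cdot-\omega_j)$. This polynomial has degree less than $m$, and $f(\omega_j)=v_j$. Hence $1=\sum_jv_j\overline{f(\omega_j)}\le\|\Phi v\|_2\|f\|_{L^2}$. By Cauchy--Schwarz,
\[
|f(\omega)|^2\le\Big(\sum_j|v_j|^2\frac{|f_j(\omega)|^2}{\|f_j\|_{L^2}^2}\Big)\Big(\sum_j\|f_j\|_{L^2}^2|K(\omega-\omega_j)|^2\Big).
\]
The first factor has integral $1$. The clumps are $1/L$-separated, so the second factor is $\lesssim\max_a\sum_{\omega_j\in\Lambda_a}\|f_j\|_{L^2}^2$. Lemma \ref{lem:lagr} finishes this case.

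\emph{Case 2: $\beta<\lambda+2C_0+2$.} Now $\delta\lesssim1/\beta<1/\lambda$, so powers of $\lambda$ may be absorbed into $\delta^C$. Take $T=(\lambda+\beta)/2$, that is, $\tau=\delta/2$. Use Lemma \ref{lem:V} with $r=\lambda/T$. Put $t_j=\lambda_a/\lambda$ for $\omega_j\in\Lambda_a$, and let $U(x)=\sum_jV((x-x_j)/t_j)$, summed over the periodic set. Then $U\ge0$, and the equation in \eqref{eq:pot} holds with
\[
0\le T-\mu(x)=\sum_j\frac1{t_j}\kappa\Big(\frac{x-x_j}{t_j}\Big)\le\sum_j\frac{\kappa(x-x_j)}{t_j}\le\frac\lambda r=T .
\]
For the last inequality, average Lemma \ref{lem:V}(d) over all periodic sets $\Gamma$ obtained by choosing one point from each clump.

Near $x_j$, only the points of its own clump contribute to $U$. They satisfy $|x_j-x_k|\le2/\beta$, so $c_r|x_j-x_k|/t_j\lesssim1/\lambda_a$. Also $Lc_r/t_j=\theta\,e\pi m/(2\lambda_a)$, where $\theta=(1-\delta/2)e^{-I(r)/2}\le1$. Lemma \ref{lem:V}(b) therefore gives
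\[
B_j\lesssim\frac{\lambda_a}m\,\theta^{-\lambda}\Big(\frac{2\lambda_a}e\Big)^{\lambda_a-1}\rho_j .
\]
An open arc of length $1/m$ meets at most one clump. So Proposition \ref{prop:crit} yields $\smin^2(\Phi)\gtrsim\delta\lambda^{-1}\theta^{2\lambda}\min_as(\Lambda_a)^2$. Finally, $(1-\delta/2)^{2\lambda}\gtrsim1$, and \eqref{eq:stab} applies because $0\le r-\lambda/\beta\le\delta$ and $1-r\ge\delta/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clump}]
In (a) we have $\delta\ge1/2$ and $\Pi(\lambda,\beta)^2\ge1-\sum_{k<\lambda}k^2/\beta^2\ge1/2$. For (b), order the $n$ points of a clump $\Lambda$, so that $|\omega_j-\omega_k|_\T\ge|j-k|\alpha/m$. Then
\[
\sum_j\rho_j^2\le\frac{(\pi\alpha)^{2-2n}}{(n-1)!^2}\binom{2n-2}{n-1},
\]
with equality for equispaced points. Stirling's formula gives $s(\Lambda)\gtrsim\sqrt m\,n^{1/4}(\pi\alpha/4)^{n-1}$, with $\asymp$ in the equispaced case. Since $n\le\lambda$ and $\pi\alpha/4\le\pi/4$, this is $\gtrsim\sqrt m\,\lambda^{1/4}(\pi\alpha/4)^{\lambda-1}$.
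\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}\label{sec:pfsparse}

We need the potential of the extremal density, and the effect of smearing one node.

\begin{lemma}\label{lem:W}
Let $0<\lambda<T<R$. Put $b=\lambda/(2R)$ and $\theta=\pi T/(2R)$, and define $g\in(b,\frac12)$ by $\sin\pi g=\sin\pi b/\sin\theta$. There is a continuous $1$-periodic function $W_T\ge0$, vanishing for $g\le|x|\le\frac12$, such that $\D W_T$ is bounded and
\[
\D W_T\ge R\,\mathbf 1_{[-b,b]}-T\quad\text{on }[-\tfrac12,\tfrac12],\qquad\text{with equality on }(-g,g).
\]
Moreover, $W_T(0)=-\lambda\log Q(T/R,\lambda/T)$, $\cos\pi g\ge1-\lambda/T$, and
\[
0\le-\frac{\partial}{\partial T}W_T(0)\le\tan\pi g\le\frac{\pi\lambda}{2(T-\lambda)}.
\]
\end{lemma}

\begin{lemma}\label{lem:d}
For $w>0$, let $d_w(x):=\log|x|-w^{-1}\int_{-w/2}^{w/2}\log|x-t|\,dt$.
\begin{enumerate}[(a)]
\item $\D d_w=w^{-1}\mathbf 1_{[-w/2,w/2]}-\dirac_0$, and $d_w=E_\Psi$ for $\Psi(x)=(w/2-|x|)_+^2/(2w)$.
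\item $d_w>0$ for $|x|\ge w/2$, $e^{d_w(x)}\ge\min(1,|x|/w)$, and $|x|e^{-d_w(x)}\to w/(2e)$ as $x\to0$.
\item If $\Gamma\subset\R$ is $w$-separated, then $\sum_{\gamma\in\Gamma}d_w(x-\gamma)\le\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Put $w=\alpha/\beta$, $R=1/w$, $\tau=\delta/(4\lambda)$ and $T=(1-\tau)\beta$. Then $T<R$ and $T-\lambda\ge3\beta\delta/4$. Let
$\nu=R\sum_j\mathbf 1_{[x_j-w/2,\,x_j+w/2)}$.
These intervals are disjoint, so $\nu\le R$. Since $\nu$ is an average of translates of $\sum_j\dirac_{x_j}$, its integral over any unit interval is at most $\lambda$.

Take $U$ and $\mu$ from Proposition \ref{prop:comp}, and write $Q=Q(\alpha,\lambda/\beta)$. Integrating the derivative bound of Lemma \ref{lem:W} from $T$ to $\beta$ gives
\[
U\le W_T(0)\le-\lambda\log Q+\tau\beta\cdot\frac{2\pi\lambda}{3\beta\delta}=-\lambda\log Q+\frac\pi6 .
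\]
By Lemma \ref{lem:d}, the function $U+\log2-\sum_jd_w(\cdot-x_j)$ is nonnegative and satisfies \eqref{eq:pot}. In the variable $\omega$, its constants obey
\[
B_j\le\frac\alpha{em}\,e^{\pi/6}Q^{-\lambda}.
\]
An open arc of length $1/m$ contains at most $\lambda$ nodes, and $\tau\le1/4$. Proposition \ref{prop:crit} gives
\[
\smin^2(\Phi)\ge\frac{e^{2-\pi/3}}{240}\,\frac{\delta m}{\lambda^2\alpha^2}\,Q^{2\lambda},
\]
and $e^{2-\pi/3}>2.4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}
Put $T=(1-\tau)m$ and $\alpha'=(1-\tau)\alpha$, and let $w_j=\lambda_a/T<1$ for $\omega_j\in\Lambda_a$. Spread a unit mass uniformly over the arc of length $w_j$ centered at $\omega_j$. Arcs belonging to different $\Lambda_a$ do not overlap, so the total density $\nu$ is at most $T$.

Sum Lemma \ref{lem:d}(a) over the periodic extension of $\Omega$. We get $\sum_jd_{w_j}(\cdot-\omega_j)=E_\Psi$, where $0\le\Psi\le\lambda^2/(8T)$ and $\Psi''\le\nu\le T$. By \eqref{eq:E},
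\[
E_\Psi\le\int_0^\infty\min\Big(Tu^2,\frac{\lambda^2}{4T}\Big)\frac{du}{u^2}=\lambda .
\]
Thus $U=\lambda-E_\Psi$ is nonnegative and satisfies \eqref{eq:pot} with $\mu=T-\nu$.

Let $\omega_j\in\Lambda_a$ and $n=\lambda_a-1$. Suppose that $p$ points of $\Lambda_a$ lie in the half circle to the left of $\omega_j$, and $n-p$ in the half circle to its right. By Lemma \ref{lem:d}(b), they contribute to $e^{E_\Psi}$ at $\omega_j$ a factor of at least
\[
p!\,(n-p)!\,\Big(\frac{\alpha'}{n+1}\Big)^n\ge\Big(\frac{\alpha'}{2e}\Big)^n .
\]
The remaining points of the periodic extension, other than $\omega_j$, contribute factors of at least $1$. Hence $B_j\le\frac\lambda{2T}(2e^2/\alpha')^{\lambda-1}$. An open arc of length $1/m$ meets at most one $\Lambda_a$, and $2e^2<15$. Now apply Proposition \ref{prop:crit}.
\end{proof}

\section{Proof of propositions}\label{app:prop}

\subsection{Proof of Proposition \ref{prop:upper}}

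\begin{proof}
Index the amplitudes as $x_{j,i}$, for the node $\omega_j+i/A$ with $\omega_j\in\Lambda$. For $0\le l<A$ and $0\le k<p$,
\[
(\Phi x)_{Ak+l}=\sum_j\ee(-kA\omega_j)\,x'_{j,l},\qquad x'_{j,l}:=\ee(-l\omega_j)\sum_ix_{j,i}\,\ee(-li/A).
\]
The map $x\mapsto x'/\sqrt A$ is unitary. So $\smin(\Phi_m(\Omega))=\sqrt A\,\sigma$, where $\sigma:=\smin(\Phi_p(A\Lambda))$.

(a) Put $n=\lambda-1$, $z_j=\ee(-A\omega_j)$ and $w_j=\prod_{k\ne j}(z_j-z_k)^{-1}$. Then $|w_j|\ge(p/2)^n\rho_j$. The set $A\Lambda$ lies in an arc of length at most $2/p$. Cut this arc into $20$ equal parts and rotate. We may then assume that $|z_j-1|\le4\pi/p$ for all $j$, and that the nodes with $|z_j-1|\le1/p$ carry at least $1/20$ of $\sum_j|w_j|^2$.

We use three classical facts on the discrete Chebyshev polynomials, which are the Hahn polynomials with zero parameters, orthogonal on $\{0,\dots,p-1\}$ \cite[Section 9.5]{KLS}. The one of degree $n$ is, suitably normalized,
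\[
y_0(k)=\sum_{i=0}^nq_i\binom k{n-i},\qquad q_i=(-1)^i\binom{p-1-n+i}i\binom{2n-i}n\Big/\binom{2n}n .
\]
Its norm is given by $\|y_0\|_2^2=\binom{p+n}{2n+1}/\binom{2n}n$. Lastly, by the difference equation, a sequence $\varphi$ with coefficients $\varphi_i$ in the orthonormal basis satisfies
\begin{equation}\label{eq:hahn}
\sum_{k=1}^{p-1}k(p-k)|\varphi(k)-\varphi(k-1)|^2=\sum_ii(i+1)|\varphi_i|^2 .
\end{equation}

Let $q(z)=\sum_iq_i(z-1)^i$. Since $q_0=1$ and $|q_i|\le(p/2)^i/i!$, we have $|q(z)|\ge2-\sqrt e$ for $|z-1|\le1/p$. So the test vector $x_j=w_jq(z_j)$ has $\|x\|_2\gtrsim\|w\|_2$.

The number $f(k)=\sum_jx_jz_j^k$ is the divided difference of $q(z)z^k$ at the nodes. Therefore $f=\sum_{i\ge0}h_iy_i$, where $y_i(k)$ is the coefficient of $(z-1)^{n+i}$ in $q(z)z^k$, and $h_i$ is the complete symmetric polynomial of degree $i$ in the numbers $z_j-1$. We have
\[
|h_i|\le\binom{n+i}i\Big(\frac{4\pi}p\Big)^i,\qquad y_{i+1}=\mathcal Jy_i,\quad\text{where }\mathcal Jy(k):=\sum_{k'<k}y(k').
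\]

Suppose that a real sequence $y$ is orthogonal to the polynomials of degree less than $l$, where $l\ge1$. Summation by parts gives $\sum_ky(k)\varphi(k)=-\sum_{k\ge1}\mathcal Jy(k)(\varphi(k)-\varphi(k-1))$. Hence $\mathcal Jy$ is orthogonal to the polynomials of degree less than $l-1$. Taking $\varphi$ with differences $\mathcal Jy$ and using \eqref{eq:hahn}, we also get $\|\mathcal Jy\|_2\le\frac p{2l}\|y\|_2$. Thus
\[
\|y_i\|_2\le\Big(\frac p2\Big)^i\frac{(n-i)!}{n!}\|y_0\|_2\qquad(i\le n).
\]
Young's inequality gives $\|y_{n+l}\|_2\le(p^l/l!)\|y_n\|_2$. Since $(n+i)!\,(n-i)!\le4^in!^2$, we conclude that
\[
\|f\|_2\le\Big(\sum_{i\le n}\frac{(8\pi)^i}{i!}+\sum_{l\ge1}\frac{(8\pi)^{n+l}}{n!\,l!}\Big)\|y_0\|_2\lesssim\|y_0\|_2 .
\]
By Stirling's formula,
\[
A\sigma^2\lesssim\frac{A\|y_0\|_2^2}{\|w\|_2^2}\le\frac{m\,4^n\,\Pi(\lambda,p)^2}{(2n+1)!\binom{2n}n\sum_j\rho_j^2}\asymp\Pi(\lambda,p)^2s(\Lambda)^2 .
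\]

(b) Assumption \ref{ass:sparse} is immediate. If $\alpha=1$, then $Q=1$ and the bound is trivial. Let $\alpha<1$, $w=\alpha/p$, and use Lemma \ref{lem:W} with $T=p$ and $R=1/w$, so that $b=\lambda w/2$.

Translate $A\Lambda$ so that a middle node is at $0$. The other nodes are then at distances $\lceil i/2\rceil w\le(i+1)w/2$, for $1\le i<\lambda$. There is a polynomial $f$ of degree less than $p$ that equals $1$ at $0$, vanishes at the other nodes, and has $\|f\|_{L^2}\le1/\sigma$. In particular $\|f\|_\infty\le\sqrt p/\sigma$.

Consider the Green function, with pole at $1$, of the complement of the arc $\{\ee(t):g\le|t|\le\frac12\}$. On the circle it equals $G(t)=\arcosh(\tan\pi g/|\tan\pi t|)$ for $|t|<g$, and zero elsewhere. We have $\D G=\dirac_0-\varpi$, where the harmonic measure $\varpi$ is a probability measure on that arc. Also, $\D\log|f|$ is at most $p$ minus the point masses at the other nodes. Pairing $G$ with $\D W_p$ and with $\D\log|f|$ gives
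\[
W_p(0)=R\int_{-b}^bG-p\int G,\qquad0\le\log\|f\|_\infty+p\int G-\sum_{i=1}^{\lambda-1}G\Big(\frac{(i+1)w}2\Big).
\]
As $G$ decreases in $|t|$, we have $R\int_{-b}^bG\le\frac2w\int_0^{w/2}G+\sum_{i=1}^{\lambda-1}G(iw/2)$. Therefore
\[
W_p(0)-\log\|f\|_\infty\le\frac2w\int_0^{w/2}G+G(w/2)-G(b)\le\log\frac{2e\lambda}{\delta\alpha}+\log\frac{2\lambda}\delta .
\]
The last step uses $\log y\le\arcosh y\le\log2y$, $\tan\pi g\le\pi\lambda/(2p\delta)$ and $\cos\pi b\ge\cos\pi g\ge\delta$. Hence $\sigma\le4e\lambda^2\delta^{-2}\alpha^{-1}\sqrt p\,e^{-W_p(0)}$, and $4e<11$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}

\begin{proof}
Write $z=\ee(\omega)$, $z_j=\ee(\omega_j)$ and $p(z)=\prod_j(1-\bar z_jz)$. Norms of functions are taken in $L^2(\T)$. Integrating \eqref{eq:pot} gives $\int\mu=T-S$. For a suitable constant $H_0>0$, the function
\[
H(z):=H_0\exp\int_\T\log(1-z\,\ee(-t))\,\mu(t)\,dt
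\]
satisfies $|pH|=e^{-U}\le1$ on the circle. It is analytic in the disc, and continuous and nonzero on the closed disc. Since $\arg(1-\ee(t))=\pi(t-\frac12)$ for $0<t<1$, the argument of $H(\ee(\omega))$ is Lipschitz, with derivative $\pi(T-S-\mu(\omega))$. Consequently
\[
\vartheta:=z^{m-S}\,\overline H/H=\ee(\varphi),\qquad\varphi'=m-T+\mu\in[m-T,m].
\]

\emph{Step 1: a Hankel operator.} Let $P_+$ and $P_-$ be the projections onto the nonnegative and the negative frequencies. Put $a=m-T/2$, $X=P_-\vartheta P_+$ and $Y=P_-(a-\varphi')\vartheta P_+$. Then $\|Y\|\le T/2$. The $n$-th Fourier coefficient of $\varphi'\vartheta$ is $n\widehat\vartheta(n)$. So the matrix entries satisfy $Y_{kl}=(a+|k|+|l|)X_{kl}$ for $k<0\le l$. In other words,
\[
X=\int_0^\infty e^{-at}\,e^{-t\D/2}\,Y\,e^{-t\D/2}\,dt,\qquad\text{whence}\qquad\|X\|\le\frac{T}{2a}=\frac{1-\tau}{1+\tau}.
\]

\emph{Step 2: splitting $\Phi x$.} Summing geometric series gives
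\[
F(z):=\sum_{k<m}(\Phi x)_kz^k=\frac{q_0(z)-z^mq_1(z)}{p(z)},\qquad\frac{q_0}p=\sum_j\frac{x_j}{1-\bar z_jz},\quad\frac{q_1}p=\sum_j\frac{x_j\bar z_j^m}{1-\bar z_jz}.
\]
Here $q_0$ and $q_1$ are polynomials of degree less than $S$. The function $k_-=z^{-S}\overline Hq_0$ has only negative frequencies, and $k_+=Hq_1$ has only nonnegative ones. Since $|pHF|=|k_--\vartheta k_+|$, Step 1 gives
\begin{equation}\label{eq:split}
\|\Phi x\|_2^2=\|F\|^2\ge\|k_--\vartheta k_+\|^2\ge\frac{2\tau}{1+\tau}\big(\|Hq_0\|^2+\|Hq_1\|^2\big).
\end{equation}

\emph{Step 3: recovering $x$.} Let $q$ be $q_0$ or $q_1$, so that $|Hq|(z_j)=|x_j|/(2\pi B_j)$. The function
\[
v(\zeta):=\log|H_0\,q(\ee(\zeta))|+\int_\T\log|\ee(\zeta)-\ee(t)|\,\mu(t)\,dt
\]
is subharmonic in the whole plane, because $\mu\ge0$. For $\zeta=\omega+iy$, let $k(\zeta)=\exp(v(\zeta)-2\pi T\max(-y,0))$. For $y\ge0$, $k$ is the modulus of $Hq$ at $\ee(\zeta)$. For $y\le0$, it is the modulus of $z^{-S}q(z)\overline{H(1/\bar z)}$ at $z=\ee(\zeta)$, and this function is bounded and analytic outside the disc. Thus $\int_0^1k(\omega+iy)^2\,d\omega\le\|Hq\|^2$ for every $y$.

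Let $D_j$ be the open disc of radius $u=1/(2m)$ about $\omega_j$. The mean of $\max(-y,0)$ over $D_j$ is $2u/(3\pi)$. The sub-mean inequality and Jensen's inequality give
\[
\frac{|x_j|^2}{4\pi^2B_j^2}=e^{2v(\omega_j)}\le\frac{e^{8Tu/3}}{\pi u^2}\int_{D_j}k^2 .
\]
Multiply by $4\pi^2B_j^2$ and sum over $j$. The discs lie in a strip of height $2u$, and the centers of those containing a given point lie in an open arc of length $1/m$. So
\[
\|x\|_2^2\le16\pi e^{4/3}\,m\,\Big(\max_J\sum_{\omega_j\in J}B_j^2\Big)\|Hq\|^2 .
\]
Insert this in \eqref{eq:split}, and note that $4\pi e^{4/3}<48$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:comp}}

\begin{proof}
\emph{Step 1: construction.} Consider the $L$-periodic $\mu$ with $0\le\mu\le T$ for which $\nu+\mu$ has mean $T$. They form a nonempty, convex, weakly compact subset of $L^2$. For each of them, $\D U=\nu+\mu-T$ has a continuous periodic solution, unique up to a constant. Choose $\mu$ to minimize the weakly continuous energy $\int_0^LU\,\D U$.

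Moving mass of $\mu$ towards smaller values of $U$ would decrease the energy. So, after adding a constant to $U$, we have $\mu=0$ a.e.\ on $\{U>0\}$ and $\mu=T$ a.e.\ on $\{U<0\}$. With $U_-=\max(-U,0)$, it follows that
\[
0\le\int_0^LU_-\,\D U=\frac1{2\pi^2}\int_0^L\!\!\int_\R\frac{(U(x)-U(x'))(U_-(x)-U_-(x'))}{(x-x')^2}\,dx'\,dx .
\]
The numerator is at most $-(U_-(x)-U_-(x'))^2$, so $U_-$ is constant. Since $\mu\not\equiv T$, this constant is zero. Thus $U\ge0$.

\emph{Step 2: a subharmonic function.} Fix $T_1\in(\lambda,T)$, and let $W=W_{T_1}$ be as in Lemma \ref{lem:W}. Extend $U$ and $W$ to bounded harmonic functions on the half plane $y>0$. For $0\le s\le\frac12$ and $y\ge0$, define
\[
U^\#(s,y):=\max\Big\{\int_EU(x,y)\,dx:\ |E|=2s,\ \operatorname{diam}E\le1\Big\},\qquad W^\#(s,y):=\int_{-s}^sW(x,y)\,dx .
\]
The maximum is attained: within a unit interval one selects the largest values of $U$, and the position of the interval matters only modulo $L$. Both functions are bounded and continuous, and $W^\#$ is harmonic in $(s,y)$.

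We claim that $U^\#$ is subharmonic for $0<s<\frac12$ and $y>0$. Since $U(\cdot,y)$ is real analytic, a maximizing set $E$ can be taken to be a finite union of disjoint, nondegenerate closed intervals. Let $[a_1,a_2]$ be the leftmost one, and let $E'$ be the union of the others. For small real $t$, put
\[
E_t:=[a_1-t,a_2+t]\cup(E'-t).
\]
Then $|E_t|=2(s+t)$. The diameter of $E_t$ equals that of $E$ if $E'\ne\emptyset$, and equals $2(s+t)$ otherwise. In both cases it is at most $1$. The function $(t,y')\mapsto\int_{E_t}U(x,y')\,dx$ is harmonic, being a sum of terms $\pm\widetilde U(a\pm t,y')$, where $\widetilde U$ is a harmonic antiderivative of $U$ in $x$. It is at most $U^\#(s+t,y')$, with equality at $(0,y)$. This gives the local sub-mean inequality and proves the claim.

\emph{Step 3: the maximum principle.} Suppose that $Z=U^\#-W^\#$ has a positive supremum. We have $Z(0,y)=0$. Also $Z(\frac12,y)\le Z(\frac12,0)$, because $W^\#(\frac12,y)$ is constant and $U(\cdot,y)$ is an average of translates of $U(\cdot,0)$. By the maximum principle for bounded subharmonic functions in a half strip, the supremum is attained at a point $(s,0)$, by some set $E$.

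Since $W\ge0$, we may replace $E$ by $E\cap\{U>0\}$ and decrease $s$ accordingly. Then $s>0$ and $\mu=0$ a.e.\ on $E$. At $y=0$ we have $\partial_y=-\pi\D$, in the sense of $L^1$ convergence. So the right derivative of $\int_EU(x,y)\,dx-W^\#(s,y)$ at $y=0$ is
\[
\pi\Big(2sT-\int_E\nu+\int_{-s}^s\D W\Big)\ge\pi\Big(2s(T-T_1)-\int_E\nu+\min(2sR,\lambda)\Big).
\]
Our hypotheses on $\nu$ give $\int_E\nu\le\min(2sR,\lambda)$. The derivative is therefore positive, which contradicts maximality.

Hence $U^\#\le W^\#$. Set $y=0$, divide by $2s$ and let $s\to0$, to get $U\le W_{T_1}(0)$. Finally let $T_1\to T$.
\end{proof}

\section{Proof of lemmas}\label{app:lem}

The two explicit potentials come from one observation. Let $\mathcal F(z)=T+\sum_{k\ge1}a_k\ee(kz)$ be analytic in the upper half plane, with $T$ real. Then the boundary values of $W=\operatorname{Re}\sum_ka_k\ee(kz)/(2k)$ satisfy, as distributions,
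\begin{equation}\label{eq:conj}
\D W=\operatorname{Re}\mathcal F-T,\qquad W'=-\pi\operatorname{Im}\mathcal F .
\end{equation}
For $0<g<\frac12$, let $\chi(z):=(1-\sin^2\pi g/\sin^2\pi z)^{1/2}$. This function is $1$-periodic and analytic in the upper half plane, has positive real part, and tends to $1$ at $i\infty$. Its boundary values are nonnegative for $g\le|x|\le\frac12$, and equal $i\operatorname{sgn}(x)|\chi(x)|$ for $0<|x|<g$.

\subsection{Proof of Lemma \ref{lem:V}}

\begin{proof}
For $0\le u\le v\le\pi/2$, concavity of the sine gives
\begin{equation}\label{eq:sin}
\sin^2v-\sin^2u=\sin(v-u)\sin(v+u)\ge\sin^2(v-u)\ge(1-u/v)^2\sin^2v .
\end{equation}

(a) By \eqref{eq:sin}, $(1-t/g)/t\le-V'(t)\le\pi/(2t)$ for $0<t<g$. Integrate.

(b) The limit of $V(x)+\log|x|$ as $x\to0$ equals $-\log\pi$ when $r=1$. Its derivative in $r$ is
\[
\frac1{r^2}\int_0^g\frac{\pi\sin\pi t\,dt}{(r^2-\sin^2\pi t)^{1/2}}=\frac{\artanh r}{r^2}.
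\]
The function $-\log c_r$ has the same value at $1$ and the same derivative, so it is this limit. As $0\le I\le2-2\log2$, we have $\pi/r\le c_r\le e\pi/(2r)$. For $|x|\le g$, integrate the inequality $-V'(t)\ge1/t-\pi^2t/r^2$ from $0$ to $|x|$. For $|x|>g$, use $\log y\le y^2/2$.

(c) For $|x|>g$, \eqref{eq:E} gives $\kappa(x)=\pi^{-2}\int V(t)(x-t)^{-2}\,dt$. This is positive, convex and decreasing for $x>g$. Pairing $t$ with $-t$ shows that $x^2\kappa(x)$ decreases there too.

Apply \eqref{eq:conj} to $\mathcal F=\chi/r$, which behaves like $i/(\pi z)$ near $0$. The resulting $W$ is the periodization of $V$, up to a constant. Hence
\begin{equation}\label{eq:per}
\sum_{n\in\Z}\kappa(x-n)=r^{-1}-(r^{-2}-\csc^2\pi x)_+^{1/2}.
\end{equation}
It follows that $\kappa$ is continuous, and that on $[-g,g]$ it is even, concave and at most $1/r$. So $\kappa$ is nonincreasing in $|x|$. By (a), $\int V\asymp g$. Thus $\kappa(x)\asymp g/x^2$ for $|x|\ge2g$, and monotonicity gives $\kappa\asymp1/g$ for $|x|\le2g$.

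(d) Listed in increasing order, the distances from $x$ to the points of $\Gamma$ are at least $y,y+1,\dots$ on one side, and at least $1-y,2-y,\dots$ on the other. So the sum is at most the value of \eqref{eq:per} at $y$. Now use \eqref{eq:sin}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lagr}}

\begin{proof}
We work in the variable $x=L\omega$. Each clump has diameter at most $d:=2/\beta$. Let $\Gamma$ be the $L$-periodic set of barycenters of the clumps, and let $n_\gamma$ be the size of the clump at $\gamma$. The set $\Gamma$ is $1$-separated. We first construct a polynomial with a zero of order $n_\gamma$ at each $\gamma$, and then move these zeros to the nodes.

By Lemma \ref{lem:V}(c), $\kappa(x\pm g)\le C_1\kappa(x)$ with $C_1$ absolute. Put $C_0=\max(16C_1+1,200)$ and
\[
\ell=\lambda+C_0,\qquad\ell_\gamma=n_\gamma+C_0,\qquad t_\gamma=\frac{\ell_\gamma}\ell,\qquad T=\frac{m-\lceil L\rceil+1}L,\qquad r=\frac\ell T .
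\]
Then $\beta-1<T\le\beta$, $1-r\ge\delta/2$ and $0\le r-\lambda/\beta\lesssim1/\beta$. Use Lemma \ref{lem:V} with this $r$, and put $g_\gamma=t_\gamma g$ and $\eps=\frac12-g$. We have
\begin{equation}\label{eq:scales}
\eps\gtrsim\delta,\qquad\frac{\ell_\gamma}{\pi T}\le g_\gamma\le\frac{\ell_\gamma}{2T},\qquad\frac d{g_\gamma}\le\frac{2\pi}{\ell_\gamma}\le\frac\pi{100}.
\end{equation}
Fix a node $x_j$ of $\Lambda_a$. Let $\gamma_0$ be the barycenter of its clump, and abbreviate the subscript $\gamma_0$ to $0$.

\emph{Step 1: the potential.} Define
\[
U(x):=\sum_{\gamma\in\Gamma}\Big[n_\gamma V\Big(\frac{x-\gamma}{t_\gamma}\Big)+8V\Big(\frac{x-\gamma}{t_\gamma}-g\Big)+8V\Big(\frac{x-\gamma}{t_\gamma}+g\Big)\Big].
\]
Then $\D U=\nu_0+\mu-T$, where $\nu_0$ has mass $n_\gamma$ at $\gamma$ and mass $8$ at each of $\gamma\pm g_\gamma$. These extra masses will absorb a discretization error. The function $\mu$ is at most $T$, and by the choice of $C_0$,
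\begin{equation}\label{eq:mu}
\mu(x)\ge T-\ell\sum_\gamma\kappa\Big(\frac{x-\gamma}{t_\gamma}\Big)+\sum_\gamma\frac1{t_\gamma}\kappa\Big(\frac{x-\gamma}{t_\gamma}\Big).
\end{equation}
Let $\eta_\gamma(x):=(1-g_\gamma/|x-\gamma|)_++1/\ell_\gamma$. We claim that
\begin{equation}\label{eq:mulow}
\mu(x)\ge\eps T\quad\text{if }\dist(x,\Gamma)\ge\tfrac{1-\eps}2,\qquad\mu(x)\gtrsim T\eta_\gamma(x)\quad\text{if }|x-\gamma|\le\tfrac12 .
\end{equation}
The first bound follows from Lemma \ref{lem:V}(d), since $t_\gamma\le1$ and $\kappa$ is nonincreasing. For the second, write $y=|x-\gamma|$ and $t=t_\gamma$. The same lemma and \eqref{eq:mu} give
\[
\mu(x)\ge T(1-g/y)_++\ell\big(\kappa(y)-\kappa(y/t)\big)+t^{-1}\kappa(y/t),
\]
and all three terms are nonnegative. If $y\le2g_\gamma$, the third is $\gtrsim1/g_\gamma\gtrsim T/\ell_\gamma$. If $y>g_\gamma$, put $y'=\max(y,g)\le y/t$. By Lemma \ref{lem:V}(c), the first two terms add up to at least
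\[
T(1-g/y')+\ell\kappa(y')(1-ty'/y)\gtrsim T(1-g_\gamma/y).
\]
Indeed, this is clear if $y'\ge2g$. Otherwise $\ell\kappa(y')\gtrsim T$, and $(1-u)+(1-v)\ge1-uv$ for $u,v\in[0,1]$. This proves \eqref{eq:mulow}. In particular $\mu\gtrsim\eps$ everywhere.

\emph{Step 2: discretization.} The mass of $\mu$ over a period is an integer. Starting at $x_j$, cut $\R$ into intervals of $\mu$-mass $1$. Let $\nu_1$ have a unit mass at the $\mu$-barycenter of each. On such an interval $[a_1,a_2]$, with barycenter $\xi$, put
\[
\Psi(x)=\int_{a_1}^x(x-t)\mu(t)\,dt-(x-\xi)_+ .
\]
Then $\Psi$ and $\Psi'$ vanish at the cut points, $\Psi\ge0$ by Jensen's inequality, $|\Psi'|\le1$, and $\Psi''=\mu-\nu_1\le T$.

By \eqref{eq:E}, $\D(E_\Psi-U)=T-\nu_0-\nu_1$. So there is a polynomial $P$ in $\ee(x/L)$, of degree $TL$ and with zeros $\nu_0+\nu_1$, such that
\[
|P|=e^{E_\Psi-U}.
\]
Since $\Psi(x_j)=0$, we have $E_\Psi(x_j)\ge0$.

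For an upper bound, suppose that $\mu\ge\mu_*$ on $[x-u,x+u]$. Then
\[
\Psi(x+u)+\Psi(x-u)-2\Psi(x)\le\min(Tu^2,\,2u,\,2/\mu_*).
\]
The third bound follows from the second if $2u\mu_*<1$. Otherwise each of $x\pm u$ is within $1/\mu_*$ of a cut point. Now suppose that $\mu\ge\mu_i$ on $[x-u_i,x+u_i]$ for $i=1,2,3$, where $u_3=\infty$, and put $u_0=1/T$. Integrating in \eqref{eq:E} gives
\begin{equation}\label{eq:three}
E_\Psi(x)\le7+2\sum_{i=1}^3\log^+\frac1{\mu_iu_{i-1}}.
\end{equation}

Let $|x-\gamma|\le\frac12$, and take $u_1=\eps g_\gamma\eta_\gamma(x)/2$ and $u_2=\eps/2\ge u_1$. By \eqref{eq:mulow}, $\mu\gtrsim\eps T\eta_\gamma$ on $[x-u_2,x+u_2]$. The function $\eta_\gamma$ is $(1/g_\gamma)$-Lipschitz and at least $1/\ell_\gamma$. So we may take $\mu_1\asymp\eps T\eta_\gamma(x)$, $\mu_2\asymp\eps/g_\gamma$ and $\mu_3\asymp\eps$. Then \eqref{eq:three} gives
\[
e^{E_\Psi(x)}\lesssim\eps^{-10}\eta_\gamma(x)^{-4}.
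\]
If $\dist(x,\Gamma)>\frac12$, take $u_1=u_2=\eps/2$ and $\mu_1=\mu_2=\eps T$ instead. This gives $|P(x)|\le e^{E_\Psi(x)}\lesssim\eps^{-10}$.

For $|x-\gamma|\le\frac12$ and $y=|x-\gamma|/g_\gamma$, we deduce from Lemma \ref{lem:V}(a) that
\begin{equation}\label{eq:P}
|P(x)|\lesssim\eps^{-10}\min(1,y),\qquad|P(x)|\lesssim\eps^{-10}\ell_\gamma^4(ey)^{n_\gamma}.
\end{equation}
The second bound is immediate. For the first, if $y\ge2$ then $\eta_\gamma\ge\frac12$. If $1\le y\le2$, then $e^{-U}\lesssim(y-1)^8\lesssim\eta_\gamma^4$. If $y<1$, then
\[
e^{-U}\lesssim y\,(1-y)^8e^{-(n_\gamma-1)(1-y)^2/2}\lesssim y\,\ell_\gamma^{-4}=y\,\eta_\gamma^4 .
\]

\emph{Step 3: moving the zeros.} Replace the zero of order $n_\gamma$ at each $\gamma$ by simple zeros at the nodes of its clump, and omit the zero at $x_j$. Write $\ch x=(L/\pi)|\sin(\pi x/L)|$. We obtain a polynomial $f$ of degree $TL-1=m-\lceil L\rceil$ with
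\[
|f(x)|=\frac{|P(x)|}{\ch{x-x_j}}\prod_{\gamma\bmod L}\Xi_\gamma(x),\qquad\Xi_\gamma(x):=\prod_{x_k\text{ in the clump at }\gamma}\frac{\ch{x-x_k}}{\ch{x-\gamma}} .
\]
We claim that
\begin{equation}\label{eq:fup}
|f(x)|\lesssim\frac{\eps^{-10}}{\max(g_0,|x-\gamma_0|)}\qquad\text{for }|x-\gamma_0|\le L/2 .
\end{equation}
The function $\log\ch\cdot$ is concave between consecutive multiples of $L$, and $\gamma$ is the barycenter of its clump. So $\Xi_\gamma(x)\le1$ unless $x$ is within $d$ of $\gamma$ modulo $L$. Together with $|P|\lesssim\eps^{-10}$ and the first bound in \eqref{eq:P}, this proves \eqref{eq:fup} when $\dist(x,\Gamma)\ge2d$.

If $|x-\gamma|<2d$, the second bound in \eqref{eq:P} gives $|P(x)|\ch{x-\gamma}^{-n_\gamma}\lesssim\eps^{-10}\ell_\gamma^4(e\pi/(2g_\gamma))^{n_\gamma}$. Each factor $\ch{x-x_k}$ from this clump is at most $3d$, and $3e\pi d/(2g_\gamma)<\frac12$ by \eqref{eq:scales}. Since $\ell_\gamma^42^{-n_\gamma}\lesssim1$, we obtain \eqref{eq:fup} again. For $\gamma=\gamma_0$, the omitted factor accounts for the term $1/g_0$.

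\emph{Step 4: the value at $x_j$.} We have $|x_j-\gamma_0|\le d\le g_0/2$. Apart from $n_0V((x-\gamma_0)/t_0)$, only $O(1)$ terms of $U$ are nonzero at $x_j$, and each is at most $8V(g/2)\lesssim1$. Hence $E_\Psi(x_j)\ge0$, Lemma \ref{lem:V}(b) and \eqref{eq:scales} give
\[
\lim_{x\to x_j}\frac{|P(x)|}{\ch{x-\gamma_0}^{n_0}}\gtrsim\Big(\frac{c_r}{t_0}\Big)^{n_0}e^{-n_0(c_rd/t_0)^2/2}\gtrsim\Big(\frac{c_r}{t_0}\Big)^{n_0}.
\]
For the other clumps, take representatives with $1\le|\gamma-\gamma_0|\le L/2$. We have $(\log\ch x)''=-\ch x^{-2}$, so Taylor's formula at the barycenter gives $\log\Xi_\gamma(x_j)\ge-Cn_\gamma d^2/|\gamma-\gamma_0|^2$. These errors add up to $O(\lambda d^2)=O(1)$. Within $\Lambda_a$ we have $\prod_k\ch{x_j-x_k}\gtrsim\prod_k|x_j-x_k|$, because there are fewer than $M$ factors and $|x_j-x_k|\le L/M$. Since $c_r/t_0\asymp1/g_0$, we conclude that
\[
|f(x_j)|\gtrsim\frac1{g_0}\prod_{\omega_k\in\Lambda_a\setminus\{\omega_j\}}\frac{c_r|x_j-x_k|}{t_0}
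=\frac1{g_0\rho_j}\Big(\frac e{2\lambda_a}\cdot\frac{\lambda_a}{\ell_0}\cdot\frac T\beta\,e^{-I(r)/2}\Big)^{\lambda_a-1}.
\]
Here $(\lambda_a/\ell_0)^{\lambda_a}\ge e^{-C_0}$ and $(T/\beta)^{\lambda_a}\gtrsim1$.

Let $f_j=f/f(x_j)$. By \eqref{eq:fup}, the mean of $|f|^2$ over a period is $\lesssim\eps^{-20}/(Lg_0)$. As $g_0/L\asymp\lambda_a/m$, we get
\[
\|f_j\|_{L^2(\T)}^2\lesssim\eps^{-20}e^{\lambda I(r)}\,\frac{\lambda_a}m\Big(\frac{2\lambda_a}e\Big)^{2\lambda_a-2}\rho_j^2 .
\]
Sum over $\omega_j\in\Lambda_a$, and use \eqref{eq:stab} and $\eps\gtrsim\delta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:W}}

\begin{proof}
Apply \eqref{eq:conj} to $\mathcal F=\frac{2R}\pi\arctan(\chi\tan\theta)$. The arctangent maps the right half plane into the strip $0<\operatorname{Re}<\pi/2$. So $0<\operatorname{Re}\mathcal F<R$, and $\mathcal F(i\infty)=T$. In particular $\mathcal F$ has $L^2$ boundary values.

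For $0<x<g$, put $y=|\chi(x)|\tan\theta$. A direct computation gives
\begin{equation}\label{eq:y}
1-y^2=\frac{1-\sin^2\pi b/\sin^2\pi x}{\cos^2\theta},
\end{equation}
so $y>1$ exactly when $x<b$. Thus $\operatorname{Re}\mathcal F=R\,\mathbf 1_{[-b,b]}$ on $(-g,g)$, while $\mathcal F$ is real for $g\le|x|\le\frac12$. The function $W_T$ given by \eqref{eq:conj} is even, and constant on the latter set. We normalize this constant to zero. On $(0,g)$ we have $W_T'=-R\log\big|\frac{1+y}{1-y}\big|\le0$. This proves the assertions about $W_T$ and $\D W_T$.

Now fix $R$ and $b$, and vary $\theta$. By \eqref{eq:y}, $\partial_\theta\log\big|\frac{1+y}{1-y}\big|=-2/|\chi(x)|$ for $0<x<g$, $x\ne b$. The logarithm, extended by zero for $x\ge g$, tends to $0$ as $\theta\to\pi/2$. Also $\pi\int_0^g|\chi|^{-1}dx=\artanh(\sin\pi g)$. Tonelli's theorem gives
\[
W_T(0)=\frac{2R}\pi\int_\theta^{\pi/2}\artanh\frac{\sin\pi b}{\sin\phi}\,d\phi
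=\frac R\pi\int_\theta^{\pi/2}\Big(\log\cot\frac{\phi-\pi b}2-\log\cot\frac{\phi+\pi b}2\Big)d\phi .
\]
Since $\log\cot(\phi/2)$ is odd about $\pi/2$, this equals
\[
\frac R\pi\int_{\theta-\pi b}^{\theta+\pi b}\log\cot\frac\phi2\,d\phi=-\lambda\log Q(T/R,\lambda/T).
\]
The first formula also shows that $-\partial_TW_T(0)=\artanh(\sin\pi g)\le\tan\pi g$. Finally, $\pi b=\theta\lambda/T$. So \eqref{eq:sin} gives $\cos\pi g\ge1-\lambda/T$, and $\sin\theta\ge2\theta/\pi$ gives $\sin\pi g\le\pi\lambda/(2T)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:d}}

\begin{proof}
We have $\Psi''=w^{-1}\mathbf 1_{[-w/2,w/2]}-\dirac_0$ and $d_w=-\Psi''*\log|\cdot|$. Integrating by parts twice gives (a).

For $x\ge w/2$, $d_w$ is positive because $\log$ is concave, and decreasing because $1/x$ is convex. For $|x|\le w/2$, the average of $\log|x-t|$ is at most $\log w$, and at $x=0$ it equals $\log(w/(2e))$. This proves (b).

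By (a), the functions $\sum_nd_w(x+nw)$ and $\log|2\sin(\pi x/w)|$ have the same image under $\D$, and both have mean zero. So they are equal. Let $y=\min(\dist(x,\Gamma),w/2)$. Since $d_w$ is positive and decreasing beyond $w/2$, comparing distances as in the proof of Lemma \ref{lem:V}(d) gives
\[
\sum_{\gamma\in\Gamma}d_w(x-\gamma)\le\sum_{n\in\Z}d_w(y+nw)\le\log2 .\qedhere
\]
\end{proof}

\end{document}
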